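# A causal response approach to gravito-electromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giardino proposed two gravito-electromagnetic force laws, left open whether they conserve momentum in some hidden form, and left the choice of model to experiment. We show that no such momentum exists, and we then treat all linear models at once. We consider linear, isotropic, causal and passive theories with a post-Newtonian limit, without assuming Lorentz invariance, a Lagrangian or any particular field content. We determine exactly the possible values of the parameters $\gamma,\alpha_1,\alpha_2$ and of the ratio $\eta$ between the quadrupole luminosity and Einstein's. The frame-dragging coefficient $\kappa$ obeys $\kappa\le\eta$, and equality forces the values of general relativity. If gravity couples only to mass density and mass flux, and momentum is conserved, then $\kappa\le0$. Gravity Probe B measured $\kappa=0.95\pm0.18$.

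**keywords:** classical general relativity; modified theories of gravity; gravito-electromagnetism; sum rules.

## 1. Gravito-electromagnetism and frame dragging

Can a theory of gravity modelled on electrodynamics reproduce the dragging of inertial frames? The question is usually put to one set of field equations at a time, and each negative answer leaves room for another modification. Here we put it to all causal linear theories together. We also find how much energy such a theory must radiate in order to produce a given amount of dragging.

We first recall the weak-field description, in units $G=c=1$. Matter with density $\rho$, flux $\mathbf p$ and stress $\sigma_{ij}$ couples to the metric perturbation through

$$
\mathcal L_{\rm int}=-\rho\Phi+\mathbf p\cdot\boldsymbol\Psi+\tfrac12\,\sigma:h, \tag{1}
$$

where the colon contracts both spatial indices. Gravito-electromagnetism (GEM) discards the stress. It uses two vector fields, generated by $\rho$ and $\mathbf p$, and the force density

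$$
\mathbf f=\rho\,\mathbf e+\mathbf p\times\mathbf b. \tag{2}
$$

The frame-dragging coefficient $\kappa$ is defined by the field of a stationary current,

$$
\nabla\times\mathbf b=-16\pi\kappa\,\mathbf p. \tag{3}
$$

General relativity (GR) has $\kappa=1$, and Heaviside's theory [3] has $\kappa=1/4$. In the parametrized post-Newtonian formalism [4], $\kappa=(1+\gamma)/2+\alpha_1/8$.

In [1], which complements [2], Giardino constructed two GEM force laws with an energy balance. He found no momentum balance and suggested that a subtler one might exist. He also regarded the choice among GEM models as experimentally undecided.

The classical objection to GEM is that an attractive vector field has negative energy [5]. This objection has been disputed [6]. It also depends on the field content, since a scalar field attracts with positive energy and can be added to any model.

Several more general results are known. Lorentz-invariant exchange forces decompose by spin [7]. Hertzberg, Litterer and Sandora [8] derived linearized GR from locality without assuming boosts, for two-derivative theories with only the two graviton polarizations. Theories with further polarizations have been analyzed individually, for example in [4, 9]. The analyticity and positivity of causal response functions without Lorentz invariance are developed in [10, 11], and they have been used to bound transport coefficients and dispersion laws [12, 13]. We borrow these tools. To our knowledge, the classification obtained with them below is new.

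Section 2 settles the momentum question of [1]. Section 3 states the main result, Theorem 1, whose necessity is proved in Sections 3 and 4. Section 5 proves sufficiency and derives the consequences for GR and for GEM.

## 2. Momentum in modified Newtonian gravitation

The field equations of [1] are

$$
\nabla\cdot\mathbf g_E=-4\pi\rho,\quad \nabla\cdot\mathbf g_B=0,\quad
\nabla\times\mathbf g_E=-\partial_t\mathbf g_B,\quad
\nabla\times\mathbf g_B=4\pi\mathbf p-\partial_t\mathbf g_E. \tag{4}
$$

The force is written either with the two fields or with their sum $\mathbf g=\mathbf g_E+\mathbf g_B$:

$$
\mathbf f=\rho\,\mathbf g_E-\mathbf p\times\mathbf g_B\qquad\text{or}\qquad \mathbf f=\rho\,\mathbf g-\mathbf p\times\mathbf g. \tag{5}
$$

The second force law of [1] reverses the sign of $\mathbf g_B$ in (4) and the sign of the vector products in (5). We do not impose the supplementary constraints of [1] that make the two expressions in (5) coincide. They require $\mathbf g_B=0$ wherever matter is at rest, even next to a spinning body.

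**Proposition 1.** *In each of these four versions there is a smooth solution of the field equations in which matter and field leave a static state and return to it in finite time, while the matter receives a nonzero impulse. Hence no functional of the state, local or not, can serve as the field momentum.*

*Proof.* Take a nonzero $\varphi\in C_c^\infty(\mathbb R^4)$, even in $x_3$, and put $\mathbf a=(\partial_2\varphi,-\partial_1\varphi,0)$ and $\chi=\partial_ta_1$. Let $\bar\rho\ge0$ be a smooth, static, compactly supported density, even in $x_3$ and large on the support of $\varphi$. Let $\bar{\mathbf g}$ be its Newtonian field. Then

$$
\begin{aligned}
\rho&=\bar\rho+\nabla^2\chi, &\qquad \mathbf p&=-\partial_t\nabla\chi-\tfrac1{4\pi}(\nabla^2+\partial_t^2)\mathbf a,\\
\mathbf g_E&=\bar{\mathbf g}-4\pi\nabla\chi-\partial_t\mathbf a, & \mathbf g_B&=\nabla\times\mathbf a
\end{aligned}\tag{6}
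$$

solve (4), with $\rho\ge0$ and $|\mathbf p|\le\rho$.

The field $\bar{\mathbf g}-4\pi\nabla\chi$ is the Newtonian field of $\rho$ and exerts no net force. Therefore $\int\rho\,\mathbf g_E\,d^4x=-\int\nabla^2\chi\,\partial_t\mathbf a\,d^4x$. For the magnetic term, integration by parts gives

$$\int\mathbf p\times(\nabla\times\mathbf a)\,d^4x=\int\big(p_j\nabla a_j+\mathbf a\,\nabla\cdot\mathbf p\big)\,d^4x .$$

The first term vanishes, because $\nabla\cdot\mathbf a=0$ and $(\nabla^2+\partial_t^2)\partial_i$ is antisymmetric. The second equals $\int\nabla^2\chi\,\partial_t\mathbf a\,d^4x$. The first force in (5) thus gives

$$
\int f_1\,d^4x=-2\int\nabla^2\chi\;\partial_ta_1\,d^4x=2\int|\nabla\chi|^2\,d^4x>0. \tag{7}
$$

In the other three versions, the force differs from this one by $0$ or $\pm(\rho\,\mathbf g_B-\mathbf p\times\mathbf g_E)$. The first component of this difference is odd in $x_3$, so (7) is unchanged. ∎

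We next ask what momentum conservation requires of a general GEM model. Let $\mathbf e$ and $\mathbf b$ be linear, translation-invariant and rotation-covariant responses to $(\rho,\mathbf p)$. Switch on a density wave and a transverse current at rates $y',y>0$:

$$
\rho=\rho_0e^{y't}\cos kx_3,\qquad
\mathbf p=\Big(p_0e^{yt}\cos kx_3,\ 0,\ -\frac{y'\rho_0}{k}e^{y't}\sin kx_3\Big). \tag{8}
$$

By axial symmetry, $\rho$ and $p_3$ generate neither $e_1$ nor $b_2$. Symmetry under a half-turn about the $x_1$ axis then gives

$$
e_1=\frac{16\pi\kappa_e(y,k)}{k^2}\,\partial_tp_1,\qquad b_2=-\frac{16\pi\kappa_b(y,k)}{k^2}\,\partial_3p_1 \tag{9}
$$

for two real functions $\kappa_e$ and $\kappa_b$. The coefficient in (3) is the static, long-wave limit of $\kappa_b$. Averaging $f_1=\rho e_1-p_3b_2$ over space, we obtain the impulse per unit volume received up to $t=0$:

$$
\frac{8\pi\rho_0p_0}{k^2}\;\frac{y\,\kappa_e+y'\kappa_b}{y+y'}. \tag{10}
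$$

As $y,y'\to0$ at fixed ratio, the configuration at $t=0$ tends to a stationary one that does not depend on the ratio. If momentum is conserved, (10) tends to minus the momentum density of its field. We use only this consequence of conservation:

**(M)** The limit of (10) exists and is independent of $y'/y$.

Condition (M) says that $\kappa_e$ and $\kappa_b$ have the same limit as $y\to0$. This is a gravitational counterpart of the Shockley–James argument [14]. The models of [1] have the limits $\kappa_b=1/4$ and $\kappa_e=-1/4$, which explains Proposition 1.

## 3. The gravitational response in the tensor formalism

We now allow the stress to gravitate as well. Every symmetric tensor field $Q_{ij}\in C_c^\infty(\mathbb R^4)$ defines a disturbance of a static body,

$$
\rho=\tfrac12\partial_i\partial_jQ_{ij},\qquad p_i=-\tfrac12\partial_t\partial_jQ_{ij},\qquad \sigma_{ij}=\tfrac12\partial_t^2Q_{ij}. \tag{11}
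$$

It conserves mass and momentum, and its second mass moment is $\int Q_{ij}\,d^3x$. The integral of (1) becomes $-\frac12\int Q:E\,d^4x$, where $E$ is the gauge-invariant tidal field. This field, and the net work $W$ that the source does on the gravitational field, are

$$
E_{ij}=\partial_i\partial_j\Phi+\partial_t\partial_{(i}\Psi_{j)}-\tfrac12\partial_t^2h_{ij},\qquad W=\tfrac12\int\dot Q:E\;d^4x. \tag{12}
$$

We call a theory *admissible* if it has the following four properties.

**(A1) Linearity and isotropy.** There is a real, tempered kernel $N$, covariant under proper rotations, such that

$$
E=-4\pi\,\partial_t^4N*Q. \tag{13}
$$

**(A2) Causality.** $N$ is supported in the cone $|\mathbf x|\le t$. The factor $\partial_t^4$ in (13) is only a normalization, since a kernel supported in this cone has time primitives supported in it.

**(A3) Passivity.** $W\ge0$ for every $Q$. In other words, a cyclic motion cannot extract energy from the vacuum.

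To state the last property, let $\mathbf n$ be the unit vector along $x_3$. For a real symmetric tensor $\varepsilon$, put

$$
N_\varepsilon(t,k)=\int\varepsilon:N(t,\mathbf x)\varepsilon\;e^{-ikx_3}\,d^3x,\qquad K_\varepsilon(y,k)=\int N_\varepsilon(t,k)\,e^{-yt}\,dt .
$$

**(A4) Post-Newtonian limit.** For each $k\neq0$, as $y\downarrow0$,

$$
K_\varepsilon=\frac{A_\varepsilon(k)}{y^4}+\frac{B_\varepsilon(k)}{y^2}+o(y^{-2}), \tag{14}
$$

where

$$
A_\varepsilon=\tfrac12G_kk^2\varepsilon_{33}^2,\qquad
B_\varepsilon=2\kappa_k|\varepsilon\mathbf n|^2-\gamma_k\,\varepsilon_{33}\operatorname{tr}\varepsilon-\tfrac12(1+\alpha_{2,k})\,\varepsilon_{33}^2 .
$$

The functions $G_k,\kappa_k,\gamma_k,\alpha_{2,k}$ are polynomially bounded, and they tend to $1,\kappa,\gamma,\alpha_2$ as $k\to0$.

Through (11), equation (14) is the usual post-Newtonian interaction [4], whose Fourier form in the rest frame of the theory is

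$$
\frac{2\pi}{k^2}\Big[|\rho|^2+2\gamma\operatorname{Re}(\rho^*\operatorname{tr}\sigma)-4\kappa|\mathbf p|^2+(1+\alpha_2)|\mathbf n\cdot\mathbf p|^2\Big].
$$

These assumptions allow any number of fields, dispersion, dissipation, parity violation and nonlocality inside the light cone.

To define the luminosity, fix a radial $u\in C_c^\infty(\mathbb R^3)$ with $\int u=1$, and take $Q=I(t)u(\mathbf x)$ with $I$ traceless. By continuity, $W$ extends to Schwartz functions $I$. The *quadrupole coefficient* $\eta$ is the infimum of the numbers $\lambda$ for which

$$
W\le\frac\lambda5\int\big|\partial_t^3I\big|^2dt \tag{15}
$$

holds for all $I$ with spectrum in some interval $|\omega|<\omega_0(\lambda)$. Einstein's formula corresponds to $\eta=1$.

**Theorem 1.** *A quadruple $(\kappa,\gamma,\alpha_2,\eta)$ with $\eta<\infty$ belongs to an admissible theory if and only if there are $a_0,a_1,a_2\ge0$, $s_0,s_1,s_2\in(0,1]$ and $\xi\in\mathbb R$ such that*

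$$
\kappa=a_2-a_1,\qquad 1+\alpha_2=a_2-4a_1+3a_0,\qquad \gamma=a_2+3\xi a_0, \tag{16}
$$

$$
1=a_2s_2^2-4a_1s_1^2+3a_0s_0^2, \tag{17}
$$

$$
\eta\ge\frac{a_2}{s_2^3}+\frac{a_1}{s_1^3}+\frac{a_0}{2s_0^3}. \tag{18}
$$

In the proof, $a_j$ appears as the total weight of the gapless waves of helicity $\pm j$, and $s_j$ as their root-mean-square speed. We use three classical facts [15, 16].

- *Bochner–Schwartz.* A positive definite distribution is the Fourier transform of a positive tempered measure.
- *Paley–Wiener–Schwartz.* A polynomially bounded function on $\mathbb R$ extends to an entire function of exponential type at most $R$ exactly when its Fourier transform is supported in $[-R,R]$.
- *Bernstein.* If such a function $F$ is bounded on $\mathbb R$, then $\sup|F'|\le R\sup|F|$.

Let $\varepsilon^{(0)}=\operatorname{diag}(-1,-1,2)/\sqrt6$. Let $\varepsilon^{(1)}$ and $\varepsilon^{(2)}$ have as their only nonzero entries $\varepsilon_{13}=\varepsilon_{31}=1/\sqrt2$ and $\varepsilon_{12}=\varepsilon_{21}=1/\sqrt2$, respectively. A subscript $j$ refers to $\varepsilon^{(j)}$. Thus

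$$
A_1=A_2=B_2=0,\qquad B_1=\kappa_k,\qquad A_0=\tfrac13G_kk^2,\qquad B_0=\tfrac13(4\kappa_k-1-\alpha_{2,k}).
$$

Below, $\varepsilon$ is $\varepsilon^{(1)}$, $\varepsilon^{(2)}$, or a combination of $\varepsilon^{(0)}$ and the identity $\mathbb 1$. A half-turn about the $x_1$ axis maps each of these to plus or minus itself, so $N_\varepsilon$ is real and even in $k$. Define

$$C_\varepsilon(t,k)=\dot N_\varepsilon(t,k)+\dot N_\varepsilon(-t,k).$$

**Lemma 1.** *For $k\ne0$ there is an even, positive, tempered measure $\mu_{\varepsilon,k}$, with no atom at $0$, such that*

$$
C_\varepsilon(t,k)=\tfrac12A_\varepsilon t^2+B_\varepsilon+\int\cos\omega t\;d\mu_{\varepsilon,k}(\omega). \tag{19}
$$

*Proof.* Integration by parts in (12) gives

$$W=2\pi\int\ddot Q:(\dot N*\ddot Q)\,d^4x .$$

Take $Q=f(t)\psi(\mathbf x)\varepsilon$ and concentrate $|\hat\psi|^2$ near $\pm k\mathbf n$. Passivity gives $\iint\ddot f(t)\ddot f(t')\,C_\varepsilon(t-t',k)\,dt\,dt'\ge0$, so $\partial_t^4C_\varepsilon$ is positive definite.

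Subtracting $A_\varepsilon t^3/6+B_\varepsilon t$ from $N_\varepsilon$ for $t>0$ does not change $\partial_t^4C_\varepsilon$. We may therefore assume $A_\varepsilon=B_\varepsilon=0$, that is, $y^2K_\varepsilon\to0$.

We claim the following. Let $r$ be tempered and supported in $t\ge0$, with Laplace transform $\tilde r$, and let $v(t)=r(t)+r(-t)$. If $-v''$ is positive definite and $y\tilde r(y)\to0$, then $v$ is positive definite and its spectral measure has no atom at $0$. The lemma follows by applying this first to $r=-\partial_t^3N_\varepsilon$ and then to $r=\dot N_\varepsilon$.

To prove the claim, let $\zeta$ be a real even test function of integral one, and put $v_\zeta=\zeta*\zeta*v$. Then $-v_\zeta''=\int\cos\omega t\,dP$ for a finite positive measure $P$. Hence

$$
v_\zeta(t)=v_\zeta(0)-\int\frac{1-\cos\omega t}{\omega^2}\,dP,\qquad
y\int_0^\infty e^{-yt}v_\zeta\,dt=v_\zeta(0)-\int\frac{dP}{y^2+\omega^2}.
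$$

The functions $v_\zeta1_{t>0}$ and $\zeta*\zeta*r$ differ by a bounded function of compact support. The last expression therefore tends to $0$ with $y$. Thus $P$ has no atom at $0$ and $\int\omega^{-2}dP=v_\zeta(0)$, which gives $v_\zeta=\int\omega^{-2}\cos\omega t\,dP$. Letting $\zeta$ tend to a delta function proves the claim. ∎

The three helicities are linked by causality. By (A2), the spatial Fourier transform of $N$, tested in time, is entire in $\mathbf k$. Its Taylor coefficients are rotation invariants, so for traceless $\varepsilon$

$$
C_\varepsilon(t,k)=c_0(t)\,\varepsilon:\varepsilon+k^2\big[c_1(t)\,\varepsilon:\varepsilon+c_2(t)\,|\varepsilon\mathbf n|^2\big]+O(k^4).
$$

Since $|\varepsilon^{(j)}\mathbf n|^2=\frac23,\frac12,0$ for $j=0,1,2$, we obtain

$$
C_0(t,0)=C_1(t,0)=C_2(t,0),\qquad 3C_0-4C_1+C_2=O(k^4). \tag{20}
$$

Now let $k\to0$ in (19), and write $B_\varepsilon(0)$ for the limit of $B_\varepsilon$. The distribution $C_\varepsilon(t,0)-B_\varepsilon(0)$ is positive definite. Let $a_\varepsilon\ge0$ be the atom of its spectral measure at $\omega=0$. The first identity in (20) gives

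$$
a_2=\kappa+a_1=\ell+a_0,\qquad \ell=\tfrac13(4\kappa-1-\alpha_2). \tag{21}
$$

These are the first two relations in (16).

The third relation is a restriction only when $a_0=0$. Take $\varepsilon=\varepsilon^{(0)}+x\mathbb 1$. Isotropy gives $C_\varepsilon(t,0)=C_0(t,0)+x^2C_{\mathbb 1}(t,0)$, and inserting $B_\varepsilon(0)$ we find

$$
0\le a_\varepsilon=a_0+\sqrt6\,(\gamma-\ell)\,x+O(x^2).
$$

If $a_0=0$, this forces $\gamma=\ell=a_2$. Thus (16) is proved.

## 4. The gravitational waves in the long-wave limit

We now prove (17) and (18). For $Q=I(t)u(\mathbf x)$, the work is a rotation-invariant quadratic form in the traceless tensor $I$. By Schur's lemma it is given by one fifth of the trace over the five traceless polarizations, and this trace is $C_0+2C_1+2C_2$. The polynomial terms in (19) drop out because $\int\ddot I\,dt=\int t\ddot I\,dt=0$. Hence

$$
W=\frac1{10\pi}\int\omega^4|\hat I(\omega)|^2\,dM,\qquad
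M=\int_0^\infty k^2\,\hat u(k)^2\,(\mu_{0,k}+2\mu_{1,k}+2\mu_{2,k})\,dk. \tag{22}
$$

The measure $\omega^4M$ is tempered, and $M$ has no atom at $0$. For each $\lambda>\eta$, inequality (15) says that $M\le\lambda\omega^2d\omega$ on some interval $|\omega|<\omega_0$.

Let $\phi$ be a real even test function supported in $[-R,R]$, and let $\hat\phi(w)=\int\phi(\tau)\cos w\tau\,d\tau$. For $T\ge1$ define

$$
X_j^T[\phi](q)=\hat u(q/T)^2\int C_j(T\tau,q/T)\,\phi(\tau)\,d\tau .
$$

By causality this is an even entire function of $q$, of type at most $R+O(1/T)$. By (19), for real $q\neq0$,

$$
X_j^T[\phi](q)=\hat u(q/T)^2\Big[\delta_{j0}\frac{G_{q/T}\,q^2}6\int\tau^2\phi\,d\tau+B_j(q/T)\,\hat\phi(0)+\int\hat\phi(T\omega)\,d\mu_{j,q/T}\Big]. \tag{23}
$$

The first two terms are bounded by a constant times $1+q^2$, uniformly in $T$. The norm of the third term in $L^1\big((0,\infty),q^2dq\big)$ is at most

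$$
T^3\int|\hat\phi(T\omega)|\,dM\le\lambda\int|\hat\phi(w)|\,w^2dw+O(1/T). \tag{24}
$$

The error comes from $|\omega|\ge\omega_0$, and its constant is a Schwartz seminorm of $\phi$.

The distributions $q^2X_j^T$ are therefore bounded in $\mathcal S'(\mathbb R^2)$, and they converge along some sequence $T\to\infty$. For fixed $\phi$, their Fourier transforms in $q$ are supported in a fixed compact set. The convergence is consequently locally uniform in $q\in\mathbb C$. By the maximum principle, the same holds after division by $q^2$. The limits $X_j[\phi]$ are even entire functions of type at most $R$.

Positive definiteness in $\tau$ passes to the limit. So for real $q$ there are even, positive, tempered measures $\nu_{j,q}$ with

$$
X_j[\phi](q)=\delta_{j0}\frac{q^2}6\int\tau^2\phi\,d\tau+B_j(0)\,\hat\phi(0)+\int\hat\phi\,d\nu_{j,q}. \tag{25}
$$

At $q=0$, dominated convergence gives $\nu_{j,0}=a_j\delta_0$. Applying Fatou's lemma to (23) and (24), for all $\phi$ with $\hat\phi\ge0$, we obtain the inequality of measures

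$$
\int_0^\infty q^2\,(\nu_{0,q}+2\nu_{1,q}+2\nu_{2,q})\,dq\ \le\ \eta\,w^2dw. \tag{26}
$$

Here we have let $\lambda\downarrow\eta$, which is allowed because (24) holds along the same sequence for every $\lambda>\eta$.

Call a family $(\nu_q)_{q\in\mathbb R}$ of even, positive, tempered measures *causal* if, for every $\phi$ as above, $q\mapsto\int\hat\phi\,d\nu_q$ extends to an even entire function of type at most $R$. The families in (25) are causal.

**Lemma 2.** *Let $(\nu_q)$ be causal, and suppose that $\int_0^\infty q^{2n}\nu_q\,dq\le\lambda w^{2n}dw$ for some $\lambda$ and some integer $n\ge1$. Then $\nu_q(\mathbb R)$ is finite and independent of $q$.*

*Proof.* Fix $\phi$ supported in $[-1,1]$, with $0\le\hat\phi\le\hat\phi(0)=1$, and put $F_\Lambda(q)=\int\hat\phi(w/\Lambda)\,d\nu_q$. The function $H=q^{2n}F_\Lambda$ has type at most $1/\Lambda$. Its $L^1$ norm is at most $D\Lambda^{2n+1}$, with $D$ independent of $\Lambda$.

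The Fourier transform of $H$ is supported in $[-1/\Lambda,1/\Lambda]$ and bounded by this norm, so $|H^{(2n)}|\le D$ on $\mathbb R$. Since $H$ vanishes to order $2n$ at the origin, Taylor's formula gives $F_\Lambda\le D$.

Fatou's lemma now gives $\nu_q(\mathbb R)\le D$, so $F_\Lambda(q)\to\nu_q(\mathbb R)$ as $\Lambda\to\infty$. Bernstein's inequality gives $|F_\Lambda'|\le D/\Lambda$, so the limit is constant. ∎

With $n=1$, the lemma shows that $\nu_{j,q}(\mathbb R)=a_j$ for all $q$.

Next consider $\nu'_{j,q}=w^2\nu_{j,q}/q^2$. The function $\int w^2\hat\phi\,d\nu_{j,q}$ corresponds to the test function $-\phi''$. It is even and entire in $q$, and it vanishes at $q=0$, so it is divisible by $q^2$. Hence $\nu'_j$ extends to $q=0$ as a causal family. By (26) it satisfies the hypothesis of Lemma 2 with $n=2$. Its mass is therefore a constant $m_j$, and

$$
\int w^2\,d\nu_{j,q}=m_jq^2. \tag{27}
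$$

The second identity in (20) survives the locally uniform limit, so $3X_0-4X_1+X_2=O(q^4)$. Apply it to $-\phi''$, use $\int\tau^2\phi''\,d\tau=2\hat\phi(0)$, and take the coefficient of $q^2$. The result is $3\nu'_{0,0}-4\nu'_{1,0}+\nu'_{2,0}=\delta_0$. Taking total masses,

$$
m_2-4m_1+3m_0=1. \tag{28}
$$

To bound the speeds, take $\phi$ as in Lemma 2 and put

$$F(q)=\int\cos(w\tau)\,\hat\phi(w/\Lambda)\,d\nu_{j,q}.$$

This function is even, has type at most $|\tau|+1/\Lambda$, and satisfies $|F|\le a_j=F(0)$ on $\mathbb R$. Two applications of Bernstein's inequality give $a_j-F(q)\le\frac12a_j(|\tau|+1/\Lambda)^2q^2$. Letting $\Lambda\to\infty$,

$$
\int(1-\cos w\tau)\,d\nu_{j,q}\le\tfrac12a_j\tau^2q^2 .
$$

Dividing by $\tau^2$ and letting $\tau\to0$ gives $m_j\le a_j$. We may thus write $m_j=a_js_j^2$ with $0\le s_j\le1$, choosing $s_j=1$ if $a_j=0$. Then (28) is (17).

Finally, Jensen's inequality and (27) give $\int e^{-w^2}d\nu_{j,q}\ge a_je^{-s_j^2q^2}$. Integrating (26) against $e^{-w^2}$, we obtain

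$$
\frac{\sqrt\pi}4\Big(\frac{a_0}{s_0^3}+\frac{2a_1}{s_1^3}+\frac{2a_2}{s_2^3}\Big)\le\frac{\sqrt\pi}2\,\eta .
$$

This shows that each $s_j$ is positive and proves (18).

## 5. The admissible gravity force laws

For sufficiency we use three familiar theories: linearized GR, a Maxwell field of positive energy coupled to $(\rho,\mathbf p)$, and a scalar field coupled to $\rho+\xi\operatorname{tr}\sigma$. With $z=k^2/y^2$ and convenient normalizations, their responses are

$$
\begin{aligned}
K^{\rm T}_\varepsilon&=\frac{\varepsilon:\varepsilon-\frac12(\operatorname{tr}\varepsilon)^2+z\big(2|\varepsilon\mathbf n|^2-\varepsilon_{33}\operatorname{tr}\varepsilon\big)+\frac12z^2\varepsilon_{33}^2}{y^2+k^2},\\[4pt]
K^{\rm V}_\varepsilon&=-\frac{2z|\varepsilon\mathbf n|^2+2z^2\varepsilon_{33}^2}{y^2+k^2},\qquad\quad
K^{\rm S}_\varepsilon=\frac{3\,(z\,\varepsilon_{33}-\xi\operatorname{tr}\varepsilon)^2}{2\,(y^2+k^2)} .
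\end{aligned}\tag{29}
$$

Each numerator, multiplied by $y^4$, is a polynomial in $y$ and $\mathbf k$, so the kernels are causal. On the wave cone $z=-1$, the numerators equal

$$
\tfrac12(\varepsilon_{11}-\varepsilon_{22})^2+2\varepsilon_{12}^2,\qquad 2(\varepsilon_{13}^2+\varepsilon_{23}^2),\qquad \tfrac32(\varepsilon_{33}+\xi\operatorname{tr}\varepsilon)^2 .
$$

These are nonnegative, so the theories are passive.

Replacing $k$ by $sk$, with $0<s\le1$, changes the wave speed to $s$ and preserves both properties. Expanding in $y$ and using (22), we find the following contributions.

| | $G_k$ | $\kappa$ | $\gamma$ | $1+\alpha_2$ | $\eta$ |
|---|---|---|---|---|---|
| T | $s^2$ | $1$ | $1$ | $1$ | $s^{-3}$ |
| V | $-4s^2$ | $-1$ | $0$ | $-4$ | $s^{-3}$ |
| S | $3s^2$ | $0$ | $3\xi$ | $3$ | $\frac12s^{-3}$ |

The sum with weights $a_2,a_1,a_0$ and speeds $s_2,s_1,s_0$ realizes (16) and (17), with equality in (18). The sum ${\rm T}+{\rm V}+{\rm S}$ with $s=1$ and $\xi=-1/3$ contributes $5/2$ to $\eta$ and nothing to the other columns. Adding a positive multiple of it produces any larger $\eta$. This completes the proof of Theorem 1. ∎

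**Corollary 1.** *The pairs $(\kappa,\eta)$ of admissible theories are exactly those with*

$$
\eta\ge\max\Big\{\frac{1-10\kappa}6,\ \frac{1+5\kappa}6,\ \frac{5\kappa-2}3\Big\}. \tag{30}
$$

*Proof.* For any numbers $A$ and $B$, relations (16)–(18) give

$$
\eta-A\kappa-B\ge a_2\big(s_2^{-3}-A-Bs_2^2\big)+a_1\big(s_1^{-3}+A+4Bs_1^2\big)+a_0\big(\tfrac12s_0^{-3}-3Bs_0^2\big).
$$

Take $(A,B)=(-\frac53,\frac16)$, $(\frac56,\frac16)$ or $(\frac53,-\frac23)$. Every bracket is then nonnegative on $(0,1]$, because $s^{-3}\ge1+\frac32(1-s^2)$.

The boundary is reached with all $s_j=1$ and

$$
(a_2,a_1,a_0)=\big(0,-\kappa,\tfrac{1-4\kappa}3\big),\qquad \big(\kappa,0,\tfrac{1-\kappa}3\big),\qquad \big(\tfrac{4\kappa-1}3,\tfrac{\kappa-1}3,0\big),
$$

for $\kappa\le0$, $0\le\kappa\le1$ and $\kappa\ge1$, respectively. Theorem 1 supplies all larger values of $\eta$. ∎

General relativity sits at a corner of this region. Brans–Dicke theory has $\kappa=1-\frac1{2(2+\omega_{\rm BD})}$ and $\eta=1-\frac5{12(2+\omega_{\rm BD})}$ [4], and it runs along the middle edge. No admissible theory radiates less at the same frame dragging.

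**Corollary 2.** *Every admissible theory has $\eta\ge\kappa$, and*

$$
-6(\eta-\kappa)\le\kappa-1\le\tfrac32(\eta-\kappa),\qquad |\alpha_2|\le\tfrac98(\eta-\kappa). \tag{31}
$$

*If $\eta=\kappa$, then $\eta=\kappa=\gamma=1$ and $\alpha_1=\alpha_2=0$.*

*Proof.* The bounds on $\kappa$ follow from (30). From (16)–(18),

$$
\begin{aligned}
\eta-\kappa&\ge a_2(s_2^{-3}-1)+a_1(s_1^{-3}+1)+\tfrac12a_0s_0^{-3},\\
\alpha_2&=a_2(1-s_2^2)-4a_1(1-s_1^2)+3a_0(1-s_0^2).
\end{aligned}
$$

The first line gives $\eta\ge\kappa$. To bound $\alpha_2$, compare the two lines term by term, using $1-s^2\le\frac23(s^{-3}-1)$ and $s^3(1-s^2)\le\frac3{16}$.

If $\eta=\kappa$, then $a_0=a_1=0$, and (17) gives $a_2s_2^2=1$. The first line then forces $s_2=1$, so $a_2=1$. The stated values follow from (16) and $\alpha_1=8\kappa-4-4\gamma$. ∎

We return to the force law (2). The next statement needs neither potentials nor a finite $\eta$.

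**Theorem 2.** *Let $\mathbf e$ and $\mathbf b$ be linear, tempered, translation-invariant and rotation-covariant responses to conserved $(\rho,\mathbf p)$, supported in $|\mathbf x|\le t$. Suppose that $\int\mathbf p\cdot\mathbf e\,d^4x\le0$ for compactly supported sources, that (M) holds, and that $\kappa=\lim_{k\to0}\lim_{y\to0}\kappa_b(y,k)$ exists. Then $\kappa\le0$. Every $\kappa\le0$ occurs in such a theory obeying Newton's law.*

*Proof.* Put $E_{ij}=-\partial_{(i}e_{j)}$. For the sources (11), $-\int\mathbf p\cdot\mathbf e\,d^4x=\frac12\int\dot Q:E\,d^4x$, so (A1)–(A3) hold.

Consider waves along $\mathbf n$. For the polarization $\varepsilon^{(2)}$ we have $\rho=0$ and $\mathbf p=0$, so $C_2=0$. For $\varepsilon^{(1)}$ we have $p_1=-\frac12\partial_t\partial_3Q_{13}$, and (9) gives $E_{13}=-4\pi y^2\kappa_eQ_{13}$. Comparison with (13) shows that $y^2K_1=\kappa_e$.

By (M), $y^2K_1$ tends to the static value of $\kappa_b$. Thus (14) holds for $j=1,2$, which is all that the first equality in (21) requires. Since $a_2=0$, it gives $\kappa=-a_1\le0$.

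Conversely, take the combination of V and S on the first edge of (30), with $\xi=0$. It does not couple to the stress. It derives from potentials, so $\kappa_e=\kappa_b$. ∎

None of the three physical hypotheses can be dropped.

- *Passivity.* Heaviside's theory is causal and conserves momentum, and it has $\kappa=1/4$.
- *Momentum conservation.* Reversing $\mathbf b$ in a theory with $\kappa<0$ changes neither the work nor the support of the response, and it makes $\kappa$ positive.
- *Causality.* The instantaneous equations $\nabla^2\Phi=4\pi\rho$ and $\nabla^2\boldsymbol\Psi=16\pi\mathbf p_\perp$, where $\mathbf p_\perp$ is the transverse part of $\mathbf p$, give $W=0$, satisfy (M), and have $\kappa=1$.

Passivity refers to the work done on matter. It is therefore unaffected by the sign assigned to the field energy, which is the point at issue in [6].

## 6. Concluding remarks

The force laws of [1] admit no conserved momentum, and no other linear choice of GEM field equations can combine causality, passivity and momentum conservation with the sign of dragging predicted by GR. Gravity Probe B measured a frame-dragging drift of $-37.2\pm7.2$ mas/yr, against $-39.2$ mas/yr in GR [17]. This gives $\kappa=0.95\pm0.18$, five standard deviations from the whole class of Theorem 2. The comparison assumes that the orbit lies in the long-wave regime of the theory, and it neglects the Earth's motion relative to a possible preferred frame.

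Once the stress gravitates, positive dragging becomes possible, but only together with helicity-two waves, since $a_2\ge\kappa$. The sum rules agree with known special cases. Foster's flux for Einstein-aether theory [9] gives

$$a_2=\frac{1-c_{14}/2}{1-c_+},\qquad a_1=\frac{a_2\,c_+^2}{2c_1-c_+c_-},$$

and the difference of these weights is the known value $1+\alpha_1/8$. For a single tensor mode, (16) and (17) reduce to $1+\alpha_2=s_2^{-2}$, a relation familiar from bimetric theories [4].

Our results concern the linear response about flat space. They do not constrain the nonlinear parameter $\beta$ or the dipole radiation of strongly self-gravitating bodies. If signals may travel at a speed $v>1$, the same proof gives Theorem 1 with $s_j\le v$. Corollary 2 then fails, as a single superluminal tensor mode shows. Within the light cone, however, equality of the dragging and damping coefficients fixes light bending and both preferred-frame parameters at the values of general relativity.
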